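\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\hs}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Dom}{D}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Sharp hypotheses and sharp constants in the long-time derivative
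estimates for underdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t=e^{t\A}$ be the underdamped Langevin semigroup on $L^2(\mu)$, where
the Gibbs measure $\mu$ of the potential $L$ may be infinite. Sun proved that
$\nm{\A^mP_t}\le K_mt^{-m}$ for large $t$, with a corresponding gradient
bound, under a hypothesis modelled on $\nm{\nabla^2L}\le C(1+|\nabla L|)$. We
prove the estimates for $\A^mP_t$ and its velocity gradient under a quadratic
form condition which allows the Hessian to grow like
$|\nabla L|^2/\log|\nabla L|$. In dimension at least three, every larger growth
rate admits a counterexample. After a waiting time of optimal order, the
constant $K_m$ can be replaced by $((1+\varepsilon)m/e)^m$, whatever the
potential, the dimension and the friction, and the value $(m/e)^m$ cannot be
lowered. The position gradient has a different threshold: its estimate holds
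for all potentials with $\nm{\nabla^2L}=O((1+|\nabla L|)^\theta)$ if and only
if $\theta<4/3$. The main tool is a dimension-free inequality, in a negative
Sobolev norm, between the parts of the transport operator that raise and lower
the Hermite degree.
\end{abstract}

\noindent\textbf{Keywords:} underdamped Langevin dynamics, kinetic
Fokker--Planck equation, decay of derivatives, resolvent estimates,
differentiable semigroups, sharp constants

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35Q84, 47D06, 35B40,
35H10.

\tableofcontents

\section{Introduction}

\subsection{The equation and its functional setting}

Fix $\gamma,\sigma>0$ and a real potential $L\in C^\infty(\R^d)$, and put
\[
 \A=-v\cdot\nabla_x+\nabla L\cdot\nabla_v+\gamma(\sigma\Delta_v-v\cdot\nabla_v),
 \qquad
 \dd\nu=e^{-L/\sigma}\dd x,\qquad
 \dd\mu=e^{-|v|^2/(2\sigma)}\dd\nu\dd v .
\]
The equation $\partial_th=\A h$ governs the density, relative to $\mu$, of the
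underdamped Langevin dynamics with friction $\gamma$ and temperature $\sigma$.
The closure of $\A$ on test functions generates a contraction semigroup $P_t$
on the complex space $L^2(\mu)$. No confinement is assumed.

Sun \cite[Theorem~1.2]{Sun} studied the derivatives of $P_th$ under the
hypothesis
\begin{equation}\label{eq:WH}
 \int\nm{\nabla^2L}_{\rm op}^2\,|g|^2\dd\mu
 \le C_L\int\big(|g|^2+|\nabla_xg|^2\big)\dd\mu,
 \qquad g\in C_c^\infty(\R^{2d}),
\end{equation}
which holds if $\nm{\nabla^2L}_{\rm op}\le C(1+|\nabla L|)$. The result is that
$\A^mP_t$ maps $L^2(\mu)$ into the weighted Sobolev space $H^1(\mu)$ for all
$t>0$ and $m\ge0$, and that, in operator norm,
\begin{equation}\label{eq:Sun}
 \nm{\A^mP_t}^2\le C_mt^{-2m}\quad(t\ge1),\qquad
 \nm{\nabla_{x,v}\A^mP_t}^2\le D_mt^{-(2m+1)}\quad(t\ge2).
\end{equation}
There $C_m=(m^3K_1)^{2m}$, where $K_1$ grows like a power of $C_L$. The powers
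of $t$ are optimal, because $\nm{\A^mP_t}\ge(m/et)^m$ when $L=0$
\cite[Theorem~1.6]{Sun}.

Two questions remain. How much of \eqref{eq:WH} is needed, and what are the
best constants for large times? We answer the first in the scale of bounds on
the Hessian by the gradient. We answer the second for the time derivatives and
for their velocity gradients.

\subsection{Assumptions and main results}

For vector fields $F,G\in C_c^\infty(\R^d;\mathbb C^d)$ let
$\hs(F,G)=\int(\nabla^2L)F\cdot\overline G\dd\nu$. We measure this form by
\begin{equation}\label{eq:delta}
 \delta_L(s)=\sup_{F\ne0}
 \frac{|\hs(F,F)|}{\int(\sigma|\nabla F|^2+\gamma^2s^2|F|^2)\dd\nu},
 \qquad
 \tau_L=\sup_{s\ge1}\,\min\{1,\delta_L(s)\}\log s .
\end{equation}
Thus $\tau_L$ is finite exactly when $\delta_L(s)=O(1/\log s)$ as
$s\to\infty$. For the position gradient we need more. Let
$S=-\Delta_x+\sigma^{-1}\nabla L\cdot\nabla_x$, a nonnegative selfadjoint
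operator on $L^2(\nu)$, and let $\Lambda=(1+S)^{1/2}$. Both act componentwise
on vector fields.

\begin{assumption}[Fractional Hessian bound]\label{ass:frac}
There are $\beta\in[\frac12,\frac23)$ and $K\ge1$ such that
$|\hs(F,F)|\le K\nm{\Lambda^\beta F}_{L^2(\nu)}^2$ for all test vector fields
$F$.
\end{assumption}

\begin{theorem}[Long-time estimates with sharp constants]\label{thm:main}
Let $L\in C^\infty(\R^d)$ and let $m\ge0$ be an integer.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a number $C_\varepsilon$, depending on
$\varepsilon$ alone, with the following property. If $\tau_L<\infty$ and
$\gamma t\ge C_\varepsilon(m+1)(1+\tau_L)$, then
$P_tL^2(\mu)\subset\Dom(\A^{m+1})$ and, with $0^0=1$,
\begin{align}
 \nm{\A^mP_t}&\le\Big((1+\varepsilon)\,\frac m{et}\Big)^m,\label{eq:even}\\
 \gamma\sigma\,\nm{\nabla_v\A^mP_t}^2
 &\le\Big((1+\varepsilon)\,\frac{2m+1}{2et}\Big)^{2m+1}.\label{eq:odd}
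\end{align}
\item If $\delta_L(s)\log s\to0$, then $P_tL^2(\mu)\subset\Dom(\A^m)$ for every
$t>0$, and $t^m\nm{\A^mP_t}$ and $t^{m+1/2}\nm{\nabla_v\A^mP_t}$ are bounded
for $t\ge1$. The bounds depend only on $m,\gamma,\sigma$ and on a majorant of
$\delta_L$ which is $o(1/\log s)$.
\item Under Assumption~\ref{ass:frac}, $\A^mP_tL^2(\mu)\subset H^1(\mu)$ for
every $t>0$, and both estimates \eqref{eq:Sun} hold for $t\ge1$, with constants
depending only on $m,\gamma,\sigma,\beta,K$.
\end{enumerate}
\end{theorem}

The next proposition, proved in Appendix~\ref{apx}, compares the hypotheses. In
particular, Theorem~\ref{thm:main} contains the theorem of \cite{Sun}. Given a
nondecreasing function $\Psi:[0,\infty)\to(0,\infty)$, let $\mathcal C_\Psi$ be
the class of smooth potentials with
\[
 \nm{\nabla^2L(x)}_{\rm op}\le\Psi(|\nabla L(x)|),\qquad x\in\R^d .
\]

\begin{proposition}[Admissible potentials]\label{prop:classes}
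\leavevmode
\begin{enumerate}
\item Condition \eqref{eq:WH} implies Assumption~\ref{ass:frac} with
$\beta=\frac12$ and $K=\sqrt{C_L}$. Assumption~\ref{ass:frac} implies
$\delta_L(s)\le CKs^{2\beta-2}$ for $s\ge1$ and $\tau_L\le C\log(1+K)$, with
$C=C(\gamma,\sigma)$.
\item If $\nabla L$ is bounded, then $\delta_L(s)=O(1/s)$, whatever the size of
the Hessian.
\item Let $L\in\mathcal C_\Psi$. If $\Psi(r)=O(r^2/\log r)$, then
$\tau_L<\infty$. If $\Psi(r)=o(r^2/\log r)$, then $\delta_L(s)\log s\to0$. If
$\Psi(r)=O(r^\theta)$ with $\theta<4/3$, then Assumption~\ref{ass:frac} holds.
\end{enumerate}
\end{proposition}

Each of the three growth conditions in (iii) is the best possible.

\begin{theorem}[Optimality of the hypotheses]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $d\ge3$. If $\Psi(r)$ is not $O(r^2/\log r)$, there is
$L\in\mathcal C_\Psi$ such that $P_tL^2(\mu)\not\subset\Dom(\A)$ for every
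$t>0$.
\item Let $d\ge3$. If $\Psi(r)$ is not $o(r^2/\log r)$, there is
$L\in\mathcal C_\Psi$ such that $P_tL^2(\mu)\not\subset\Dom(\A)$ for all small
$t>0$.
\item Let $d\ge1$. There is a smooth potential with
$\nm{\nabla^2L}_{\rm op}\le C(1+|\nabla L|)^{4/3}$ such that
$P_tL^2(\mu)\not\subset H^1(\mu)$ for every $t>0$.
\end{enumerate}
\end{theorem}

So the estimates \eqref{eq:Sun} are false for general smooth potentials. For
$d\ge3$, the large-time decay of the time derivatives holds throughout
$\mathcal C_\Psi$ if and only if $\Psi(r)=O(r^2/\log r)$.

\begin{remark}[Optimality of the constants]
For $L=0$, the reverse of \eqref{eq:even} holds with $\varepsilon=0$ at all
times \cite[Theorem~1.6]{Sun}. The computation in \cite[Section~4]{Sun}, kept
to the velocity gradient, gives the same for \eqref{eq:odd}. More generally,
let $\tau_L<\infty$ and suppose that $0$ is an accumulation point of the
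spectrum of $\A$. By \eqref{eq:low} below, the spectrum near $0$ is real, so
there are approximate eigenvalues $-\lambda_j\uparrow0$. Taking
$t=m/\lambda_j$ shows that
$\limsup_{t\to\infty}t^m\nm{\A^mP_t}=(m/e)^m$ for $m\ge1$.
\end{remark}

\begin{remark}[Optimality of the waiting time]\label{rem:wait}
Let $L=\omega^2|x|^2/2$ with $\omega\ge e\gamma$. Then
$\delta_L(s)=\omega^2/(\gamma s)^2$ and $\tau_L=\log(\omega/\gamma)$. The
generator has an eigenvalue of modulus $\omega$ and real part $-\gamma/2$
\cite[Remark~1.4]{Sun}. At the time $t=m\tau_L/\gamma$ this gives
$\nm{\A^mP_t}\ge(\tau_Le^{\tau_L/2}\,m/t)^m$. Hence the waiting time in
Theorem~\ref{thm:main}(i) has the right order in $m$ and in $\tau_L$. The
constants in \eqref{eq:Sun} must grow with $C_L$, as noted in \cite{Sun}, but
their effect disappears after a time of order $(m+1)\log(1+C_L)$.
\end{remark}

\begin{remark}[What is not proved]
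The hypotheses are optimal for the classes $\mathcal C_\Psi$; we do not claim
that they are necessary for an individual potential. We do not determine the
threshold for the time derivatives when $d\le2$, nor the best constant for the
position gradient.
\end{remark}

\subsection{Related literature}

\paragraph{Derivative and resolvent estimates.}
The overdamped counterparts of \eqref{eq:Sun} are due to Fornasier, Sun and
Ward \cite{FSW}. The proof in \cite{Sun} combines a resolvent bound valid for
all potentials, which we use, with the smoothing estimates of H\'erau, Villani
and Zhang \cite{Herau,Villani,Zhang}, which we replace. Resolvent decay at high
frequencies is known under bounds on all higher derivatives of $L$
\cite{HerauNier,HelfferNier,ABL}. For instance, \cite[Theorem~1.15]{ABL} gives
the rate $|\Imm z|^{-1/2}$ when the derivatives of order at least two are
bounded. Corollary~\ref{cor:res} gives this rate, uniformly in the dimension,
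whenever $\delta_L(s)=O(s^{-2/3})$. The range $\theta<4/3$ appears in the work
of Li \cite{Li}, who proved global hypoelliptic estimates and compactness
criteria under the pointwise bound. Ye and Zhang \cite{YZ} obtain sup-norm
derivative estimates for potentials which are strongly convex at infinity and
have bounded second and third derivatives.

\paragraph{Origin of the methods.}
The test operator in Proposition~\ref{prop:key} is a version, with a large
parameter and acting on all Hermite levels, of the corrector of Dolbeault,
Mouhot and Schmeiser \cite{DMS}. Lemma~\ref{lem:pestov} is a negative-norm
analogue of the energy identity of Guillemin and Kazhdan for geodesic flows
\cite{GK,PSU}. That logarithmic resolvent decay implies eventual
differentiability is due to Pazy \cite[Section~2.4]{Pazy}; we give a
quantitative version. The use of velocity reversal follows \cite{HHS,Sun}.
Lemma~\ref{lem:DV} is the easy half of the Donsker--Varadhan formula
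\cite{DV}.

\subsection{Organization of the paper}

Section~\ref{sec:gen} sets up the Hermite decomposition and proves the basic
inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\paragraph{Notation.}
The substitution $x=\sqrt\sigma\,x'/\gamma$, $v=\sqrt\sigma\,v'$,
$t=t'/\gamma$, $L=\sigma L'$ reduces everything to $\gamma=\sigma=1$. It leaves
$\delta_L$ unchanged, and it changes $K$ and the two scales of $\Psi$ by
constant factors. \emph{From now on $\gamma=\sigma=1$.} Norms, inner products
and adjoints refer to $L^2(\mu)$, or to $L^2(\nu)$ for functions of $x$.
Tensors carry the Euclidean norm. Constants $C,c>0$ are absolute unless stated
otherwise.

\section{The generator and its Hermite decomposition}\label{sec:gen}

\paragraph{Known facts.}
Let $(\J u)(x,v)=u(x,-v)$. The following holds for every smooth potential
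\cite[Propositions~2.1, 2.2, 3.1 and Lemma~2.3]{Sun}. The domain $\Dom(\A)$
consists of all $u\in L^2(\mu)$ with $\A u\in L^2(\mu)$ in the sense of
distributions. For such $u$,
\begin{equation}\label{eq:facts}
 \nm{\nabla_vu}^2=-\Ree\ip{\A u}u,\qquad
 \nm{(1-\J)u}\le2\nm{\nabla_vu}.
\end{equation}
Moreover $P_t^*=\J P_t\J$, and the resolvent exists and satisfies
\begin{equation}\label{eq:low}
 \nm{(z-\A)^{-1}}\le4+\frac2{|\Imm z|}
 \qquad\text{for }\Ree z\ge-\tfrac14,\ \Imm z\ne0 .
\end{equation}
We also use that $S=\nabla_x^*\nabla_x$ is essentially selfadjoint on test
functions \cite[Section~3.2]{BGL}. Integration by parts, with
$[\partial_j,\partial_i^*]=\partial_i\partial_jL$ and
$\partial_i=\partial_{x_i}$, gives Bochner's identity
\begin{equation}\label{eq:boch}
 \nm{\nabla_x^*F}^2=\sum_{i,j}\ip{\partial_jF_i}{\partial_iF_j}+\hs(F,F).
\end{equation}

\paragraph{Sobolev norms with a parameter.}
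For $s\ge1$ put
\[
 R=R_s=(S+s^2)^{-1},\qquad
 \nm f_+^2=\nm{\nabla_xf}^2+s^2\nm f^2,\qquad
 \ip fg_-=\ip f{Rg}.
\]
The corresponding spaces $H_+$ and $H_-$ are dual to each other, and $R$ is an
isometry of $H_-$ onto $H_+$. Clearly $\nm{\nabla_x^*F}_-\le\nm F$. In the rest
of this section we assume that $\delta=\delta_L(s)\le\frac12$. Since $\hs$ is
Hermitian, it extends to $H_+$ with $|\hs(F,G)|\le\delta\nm F_+\nm G_+$. All
statements about functions of $x$ extend to functions of $(x,v)$ by
integration in $v$.

\begin{lemma}\label{lem:basic}
For $f\in L^2$ we have $\nm{\nabla_xf}_-\le\sqrt2\,\nm f$ and
\begin{equation}\label{eq:two}
 (1-\delta)\nm{\nabla_xRf}_+^2\le\ip{SRf}f\le(1-\delta)^{-1}\nm{\nabla_xf}_-^2 .
\end{equation}
The commutator $Z=R\nabla_x-\nabla_xR$ satisfies
\begin{equation}\label{eq:Z}
 \ip{Zf}G=\hs(\nabla_xRf,RG),\qquad \nm{Zf}_+\le\sqrt2\,\delta\nm f .
\end{equation}
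\end{lemma}

\begin{proof}
By \eqref{eq:boch}, $\nm{\nabla_x^*F}^2\le(1+\delta)\nm F_+^2$, and the first
bound follows by duality. For the others we may assume by density that
$f=(S+s^2)\phi$ with a test function $\phi$. Then \eqref{eq:boch} gives
\[
 \ip{SRf}f=\nm{S\phi}^2+s^2\nm{\nabla_x\phi}^2
 =\nm{\nabla_x\phi}_+^2+\hs(\nabla_x\phi,\nabla_x\phi),
\]
which proves the left half of \eqref{eq:two}. The right half follows from it
and from
$\ip{SRf}f=\ip{\nabla_x\phi}{\nabla_xf}\le\nm{\nabla_x\phi}_+\nm{\nabla_xf}_-$.
Finally $\nabla_xf=(S+s^2)\nabla_x\phi+(\nabla^2L)\nabla_x\phi$. This gives the
identity in \eqref{eq:Z}, and hence $\nm{Zf}_+\le\delta\nm{\nabla_xRf}_+$.
\end{proof}

\paragraph{Hermite levels.}
Let $N=\nabla_v^*\nabla_v$ and $B=\nabla_v^*\nabla_x$, so that
$-\A=N+B-B^*$. The space $L^2(\mu)$ is the orthogonal sum of the eigenspaces
$\HH_n=\ker(N-n)$, $n\ge0$. We write $u_n$ for the components of $u$, with
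$u_{-1}=0$. The operator $B$ raises the level by one and $B^*$ lowers it. For
$u\in\HH_n$, and for a vector field $G$ with components in $\HH_n$,
\begin{equation}\label{eq:fock}
 \nm{\nabla_vu}^2=n\nm u^2,\qquad
 \nm{\nabla_v^*G}^2=\nm G^2+\sum_{i,j}\ip{\partial_{v_j}G_i}{\partial_{v_i}G_j}
 \le(n+1)\nm G^2 .
\end{equation}
These relations also hold in the norms $\nm\cdot_\pm$, which involve only $x$.
Consequently
\begin{equation}\label{eq:Bbound}
 \nm{Bu}_-^2\le2(n+1)\nm u^2,\qquad \nm{B^*u}_-^2\le n\nm u^2,
 \qquad u\in\HH_n .
\end{equation}
For $u,f\in L^2(\mu)$, we have $u\in\Dom(\A)$ and $(z-\A)u=f$ if and only if
\begin{equation}\label{eq:level}
 (z+n)u_n+Bu_{n-1}-B^*u_{n+1}=f_n\quad\text{in }H_-,\qquad n\ge0 .
\end{equation}
Indeed, \eqref{eq:level} passes from test functions to the closure by
\eqref{eq:Bbound}. Conversely, pairing \eqref{eq:level} with the components of
a test function and summing gives the equation in the sense of distributions.

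\begin{lemma}[Raising dominates lowering]\label{lem:pestov}
For $u\in\HH_n$,
\[
 \nm{Bu}_-^2-\nm{B^*u}_-^2\ge\tfrac12\ip{SRu}u-3\delta n\nm u^2 .
\]
\end{lemma}

\begin{proof}
In this proof $\nabla=\nabla_x$. For a vector field $F$ and an antisymmetric
matrix field $\Omega$ put
\[
 (dF)_{ij}=\partial_iF_j-\partial_jF_i,\qquad
 (d^*\Omega)_j=\sum_i\partial_i^*\Omega_{ij},
\]
so that $\ip F{d^*\Omega}=\frac12\ip{dF}\Omega$. We first prove that
\begin{equation}\label{eq:hodge}
 s^2\nm F_-^2+\nm{\nabla^*F}_-^2+\tfrac12\nm{dF}_-^2\le(1+2\delta)\nm F^2 .
\end{equation}
By duality it suffices to show, for test fields $\Xi$ (vector), $\psi$ (scalar)
and $\Omega$ (antisymmetric), that
\begin{equation}\label{eq:dual}
 \nm{s\Xi+\nabla\psi+d^*\Omega}^2
 \le(1+2\delta)\big(\nm\Xi_+^2+\nm\psi_+^2+\tfrac12\nm\Omega_+^2\big).
\end{equation}
The terms $\nabla\psi$ and $d^*\Omega$ are orthogonal. The other cross terms
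satisfy
\[
 2s\Ree\ip{\nabla^*\Xi}\psi+s\Ree\ip{d\Xi}\Omega
 \le\nm{\nabla^*\Xi}^2+\tfrac12\nm{d\Xi}^2+s^2\nm\psi^2+\tfrac12s^2\nm\Omega^2 .
\]
By \eqref{eq:boch},
$\nm{\nabla^*\Xi}^2+\frac12\nm{d\Xi}^2=\nm{\nabla\Xi}^2+\hs(\Xi,\Xi)$.
Applying \eqref{eq:boch} to each column of $\Omega$ gives
\[
 \nm{d^*\Omega}^2\le\sum_{i,j,k}\ip{\partial_k\Omega_{ij}}{\partial_i\Omega_{kj}}
 +\delta\nm\Omega_+^2\le\tfrac12\nm{\nabla\Omega}^2+\delta\nm\Omega_+^2 ,
\]
where the last step follows by expanding
$\sum_{i,j,k}\nm{\partial_k\Omega_{ij}+\partial_i\Omega_{jk}
+\partial_j\Omega_{ki}}^2\ge0$. Adding these bounds proves \eqref{eq:dual}.

By \eqref{eq:two},
$\nm{\nabla F}_-^2\ge\ip{SRF}F-\delta\nm F^2=(1-\delta)\nm F^2-s^2\nm F_-^2$.
Together with \eqref{eq:hodge} this yields
\[
 \nm{\nabla^*F}_-^2\le\nm{\nabla F}_-^2-\tfrac12\nm{dF}_-^2+3\delta\nm F^2
 =\sum_{i,j}\ip{\partial_iF_j}{\partial_jF_i}_-+3\delta\nm F^2 .
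\]
Take $F=\nabla_vu$. The left-hand side is $\nm{B^*u}_-^2$. By \eqref{eq:fock}
with $G=\nabla u$, the sum on the right equals
$\nm{Bu}_-^2-\nm{\nabla u}_-^2$. We conclude with \eqref{eq:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The resolvent bound at high frequencies}

The next estimate controls the part of $u$ whose spatial frequency exceeds $s$,
uniformly in the time frequency $\omega$.

\begin{proposition}\label{prop:key}
Let $s\ge1$, $\omega\in\R$, $u\in\Dom(\A)$ and $f=(1+i\omega-\A)u$. Then
\[
 \ip{SR_su}u\le C\big(\delta_L(s)+s^{-2/3}\big)\nm f\,\nm u .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:facts},
\begin{equation}\label{eq:energy}
 \sum_n(n+1)\nm{u_n}^2=\Ree\ip fu\le\nm f\,\nm u=:Q .
\end{equation}
Since $SR\le1$, we may assume that $\delta=\delta_L(s)\le\frac12$. Put
\[
 p_n=\nm{Bu_n}_-^2,\quad q_n=\nm{B^*u_n}_-^2,\quad
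 r_n=\Ree\ip{Bu_{n-1}}{B^*u_{n+1}}_-,\quad c_n=\ip{u_n}{BRu_{n-1}} .
\]
For $n\ge1$ the functions $BRu_{n-1}$ and $RB^*u_n$ belong to $H_+$, and their
$L^2$ norms are at most $\sqrt n\,\nm{u_{n-1}}/s$ and $\sqrt n\,\nm{u_n}/s$. We
pair equation $n$ of \eqref{eq:level} with the first and equation $n-1$ with
the second, add, and take real parts. Because
$\ip{u_{n-1}}{RB^*u_n}=\overline{c_n}$, the terms containing $\omega$ cancel.
Using $BR=RB-\nabla_v^*Z$, we obtain
\begin{equation}\label{eq:tele}
 p_{n-1}-q_n-r_n+r_{n-1}=\Ree\mathcal E_n,
\end{equation}
where
\[
 \mathcal E_n=\ip{f_n}{BRu_{n-1}}+\ip{f_{n-1}}{RB^*u_n}-(2n+1)c_n
 +\ip{Bu_{n-1}-B^*u_{n+1}}{\nabla_v^*Zu_{n-1}} .
\]
By \eqref{eq:Z}--\eqref{eq:Bbound}, the last term is at most
$C\delta n(\nm{u_{n-1}}^2+\nm{u_{n+1}}^2)$ in modulus. So \eqref{eq:energy}
gives, for every integer $k\ge1$,
\[
 \sum_{n=1}^{2k}|\mathcal E_n|\le C\big(\delta+\sqrt k/s\big)Q .
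\]
Again by \eqref{eq:energy}, there is $l\in[k,2k-1]$ with
$\sum_{|j-l|\le1}(j+1)\nm{u_j}^2\le3Q/k$. For this $l$ we have
$q_l+|r_l|\le CQ/k$. Summing \eqref{eq:tele} over $1\le n\le l$, with
$q_0=r_0=0$, gives
\[
 \sum_{n<l}(p_n-q_n)\le C\big(\delta+\sqrt k/s+1/k\big)Q .
\]
By Lemma~\ref{lem:pestov}, the left-hand side is at least
$\frac12\sum_{n<l}\ip{SRu_n}{u_n}-3\delta Q$. The remaining levels contribute
at most $\sum_{n\ge l}\nm{u_n}^2\le Q/k$ to $\ip{SRu}u$. It remains to choose
$k=\lceil s^{2/3}\rceil$.
\end{proof}

\begin{corollary}[Resolvent bound]\label{cor:res}
For every smooth potential and $|\omega|\ge1$,
\[
 \nm{(1+i\omega-\A)^{-1}}
 \le C\big(\min\{1,\delta_L(|\omega|^{3/4})\}+|\omega|^{-1/2}\big).
\]
\end{corollary}

\begin{proof}
Let $s=|\omega|^{3/4}$. The resolvent has norm at most one, so we may assume
$\delta_L(s)\le\frac12$. With $u,f,Q$ as above, \eqref{eq:level},
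\eqref{eq:Bbound} and \eqref{eq:energy} give
$\omega^2\nm u_-^2\le C(\nm f^2/s^2+Q)$. Hence
\[
 \nm u^2=\ip{SRu}u+s^2\nm u_-^2
 \le C\Big(\delta_L(s)+s^{-2/3}+\frac{s^2}{\omega^2}\Big)\nm f\,\nm u
 +\frac C{\omega^2}\nm f^2 .
\]
Since $s^{-2/3}=s^2/\omega^2=|\omega|^{-1/2}$, the claim follows.
\end{proof}

\subsection{Decay of the first derivative}

\begin{lemma}\label{lem:contour}
Let $\kappa>0$ and $\omega_1\ge\max\{2,e^{5\kappa/2}\}$. Suppose that
$\nm{(1+i\omega-\A)^{-1}}\le\kappa/\log|\omega|$ for $|\omega|\ge\omega_1$.
Then, for $t\ge6\kappa$, we have $P_tL^2(\mu)\subset\Dom(\A)$ and
\[
 \nm{\A P_t}\le C/t+C(1+\kappa^{-1})^2\,\omega_1^2\,e^{-t/4}.
\]
\end{lemma}

\begin{proof}
A Neumann series shows that $\nm{(z-\A)^{-1}}\le1$ when $|\Imm z|\ge\omega_1$
and $1-(2\kappa)^{-1}\log|\Imm z|\le\Ree z\le1$. Let $\Gamma$ be the curve
\[
 z(\omega)=i\omega-\min\{|\omega|,\tfrac14\}
 -\frac1{2\kappa}\log^+\frac{|\omega|}{\omega_1},\qquad\omega\in\R .
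\]
By this bound, by \eqref{eq:low} and by contractivity, the closed region
between $\Gamma$ and the line $\Ree z=1$ lies in the resolvent set, except
possibly for $z=0$. Moreover $z(z-\A)^{-1}$ is bounded near $0$ in this region.

Let $u\in\Dom(\A^2)$. The Laplace inversion formula
\cite[Corollary~III.5.15]{EN} expresses $P_t\A u$ as the integral of
$(2\pi i)^{-1}e^{tz}(z-\A)^{-1}\A u$ along $\Ree z=1$. In our region, the
function $(z-\A)^{-1}\A u=z(z-\A)^{-1}u-u$ is bounded near $0$ and is
$O(1/|z|)$ at infinity. We may therefore move the line to $\Gamma$. Since
$\int_\Gamma e^{tz}\dd z=0$,
\[
 \A P_tu=\frac1{2\pi i}\int_\Gamma z\,e^{tz}(z-\A)^{-1}u\dd z .
\]
By \eqref{eq:low}, the part $|\omega|\le\frac14$ contributes at most
$C\nm u/t$, and the part $\frac14\le|\omega|\le\omega_1$ at most
$C\omega_1^2e^{-t/4}\nm u$. On the rest of $\Gamma$ we have
\[
 |e^{tz}|\le e^{-t/4}(\omega_1/|\omega|)^3,\qquad
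 |z|\le C(1+\kappa^{-1})|\omega|,\qquad |z'(\omega)|\le1+\kappa^{-1}.
\]
This proves the bound on $\Dom(\A^2)$. It extends to $L^2(\mu)$ because $\A$ is
closed.
\end{proof}

\begin{proposition}[The sharp constant]\label{prop:const}
Let $\tau_L<\infty$ and $\varepsilon>0$. For $t\ge C_\varepsilon(1+\tau_L)$ we
have $P_tL^2(\mu)\subset\Dom(\A)$ and
\[
 \nm{\A P_t}\le\frac{1+\varepsilon}{et},\qquad
 \nm{\nabla_vP_t}^2\le\frac{1+\varepsilon}{2et}.
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:res}, Lemma~\ref{lem:contour} applies with
$\kappa=C(1+\tau_L)\ge1$ and $\omega_1=e^{5\kappa/2}$. For
$t\ge t_0:=40\kappa$ we have $\omega_1^2e^{-t/4}\le e^{-t/8}$, and therefore
$\nm{\A P_t}\le C/t$. By \eqref{eq:facts}, $\nm{(1-\J)P_t}\le Ct^{-1/2}$.
Taking adjoints and using $P_t^*=\J P_t\J$ gives the same bound for
$P_t(1-\J)$. Since $P_t^*-P_t=(\J-1)P_t\J+P_t(\J-1)$, the semigroup is almost
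selfadjoint:
\begin{equation}\label{eq:almost}
 \nm{P_t^*-P_t}\le Ct^{-1/2},\qquad t\ge t_0 .
\end{equation}
Write $t=kr$ with an integer $k\ge1$ and $r\ge2t_0$, and put
$T=P_{r/2}^*P_{r/2}$. Then $0\le T\le1$. By \eqref{eq:almost},
$\nm{T-P_r}\le Cr^{-1/2}$, and so $\nm{T^j-P_{jr}}\le Cjr^{-1/2}$ for all
$j\ge1$. Taylor's formula and $\A^2P_t=(\A P_{t/2})^2$ give
\[
 \nm{P_{t+r}-P_t-r\A P_t}\le\tfrac12r^2\nm{\A^2P_t}\le C/k^2 .
\]
Since $ky^k(1-y)\le1/e$ for $0\le y\le1$, the spectral theorem yields
\[
 t\nm{\A P_t}\le k\nm{T^k(1-T)}+Ck^2r^{-1/2}+\frac Ck
 \le\frac1e+Ck^2r^{-1/2}+\frac Ck .
\]
Choosing first $k$ and then $r$ large in terms of $\varepsilon$ proves the
first bound. For the second, \eqref{eq:facts} and \eqref{eq:almost} give
$\nm{\nabla_vP_t}^2\le\nm{P_t^*\A P_t}\le\nm{\A P_{2t}}+Ct^{-3/2}$. We then
apply the first bound with $\varepsilon/2$ and enlarge $C_\varepsilon$.
\end{proof}

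\subsection{The position gradient}

In this subsection Assumption~\ref{ass:frac} holds, and constants may depend on
$\beta$ and $K$. We have $\delta_L(s)\le Ks^{-2/3}$ for $s\ge1$. Fix $s_0\ge1$
with $Ks_0^{-2/3}\le\frac12$, and write $\hat u=(N+1)^{1/2}u$.

\begin{lemma}\label{lem:comm}
Let $u\in\Dom(\A)$, $s\ge s_0$ and $0\le p\le\beta$. Then $w_s=SR_su$ belongs
to $\Dom(\A)$, and
\[
 \nm{\A w_s-SR_s\A u}\le Cs^{2\beta-1-p}\nm{\Lambda^p\hat u}.
\]
\end{lemma}

\begin{proof}
The spectral theorem gives $\nm{\nabla_xRf}\le s^{-1-p}\nm{\Lambda^pf}$ and
$\nm{\Lambda^\beta RG}\le s^{\beta-2-p}\nm{\Lambda^pG}$. By \eqref{eq:two},
$\nm{\Lambda\nabla_xRf}\le Cs^{-p}\nm{\Lambda^pf}$. Interpolating, we get
$\nm{\Lambda^\beta\nabla_xRf}\le Cs^{\beta-1-p}\nm{\Lambda^pf}$. We use these
bounds, with the exponents $p$ and $0$, in \eqref{eq:Z}. By
Assumption~\ref{ass:frac},
\[
 |\ip{Zf}G|\le Cs^{2\beta-3-p}
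 \min\big\{\nm{\Lambda^pf}\,\nm G,\ \nm f\,\nm{\Lambda^pG}\big\}.
\]
Now apply $R$ to \eqref{eq:level}. Since $RB-BR=\nabla_v^*Z$ and
$B^*R-RB^*=Z^*\nabla_v$, we find that $Ru\in\Dom(\A)$ and
\[
 \A Ru-R\A u=\nabla_v^*Zu+Z^*\nabla_vu .
\]
By \eqref{eq:fock}, the right-hand side has norm at most
$Cs^{2\beta-3-p}\nm{\Lambda^p\hat u}$. Finally $w_s=u-s^2Ru$.
\end{proof}

\begin{lemma}[Gain of regularity]\label{lem:gain}
For $u\in\Dom(\A)$ and $q\in\{0,\frac12\}$,
\[
 \nm{\Lambda^{q+1/2}u}\le C\nm{\Lambda^q(1-\A)u}
\]
whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
Normalize $\nm{\Lambda^q(1-\A)u}=1$, so that $\nm{\hat u}\le1$. For $s\ge s_0$
put $a(s)=\nm{w_s}$ and $b(s)=\nm{(1-\A)w_s}$. Let $\Pi_s$ be the spectral
projection of $S$ on $[s^2,\infty)$. Since $SR_s\ge\frac12\Pi_s$,
Proposition~\ref{prop:key} and \eqref{eq:energy}, applied to $w_s$ with
$\omega=0$, give
\begin{equation}\label{eq:ab}
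 \nm{\Pi_su}^2\le Cs^{-2/3}a(s)b(s),\qquad \nm{\Pi_s\hat u}^2\le4a(s)b(s).
\end{equation}

\emph{Step 1: decay of $b$ gives regularity.} Suppose that
$b(s)\le Cs^{-\alpha}$ for $s\ge s_0$, where $-\frac13<\alpha\le\frac12$. The
quantity $M(r)=\sup_{s_0\le s\le r}s^{\alpha+2/3}a(s)$ is finite. By
\eqref{eq:ab}, and by $\nm u\le1$ when $s<s_0$,
\[
 \nm{\Pi_su}\le C\big(1+M(r)^{1/2}\big)s^{-\alpha-2/3},\qquad0<s\le r .
\]
Also $a(s)\le\sum_{j\ge0}4^{1-j}\nm{\Pi_{2^{-j}s}u}$ by the spectral theorem.
As $\alpha+\frac23<2$, we get $M(r)\le C(1+M(r)^{1/2})$. So $M(r)\le C$
uniformly in $r$. Returning to \eqref{eq:ab} and summing over dyadic values of
$s$, we obtain
\begin{equation}\label{eq:boot}
 \nm{\Lambda^pu}\le C_p\quad(p<\alpha+\tfrac23),\qquad
 \nm{\Lambda^p\hat u}\le C_p\quad(p<\alpha+\tfrac13).
\end{equation}

\emph{Step 2: iteration.} By Lemma~\ref{lem:comm},
\[
 b(s)\le s^{-q}+Cs^{2\beta-1-p}\nm{\Lambda^p\hat u},\qquad0\le p\le\beta .
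\]
Put $\eta=\frac23-\beta>0$. The choice $p=0$ shows that Step~1 applies with
$\alpha=1-2\beta=2\eta-\frac13$. If it applies with some $\alpha\ge1-2\beta$,
then \eqref{eq:boot} allows the choice
$p=\min\{\beta,\alpha+\frac13-\eta\}$. This replaces $\alpha$ by
$\min\{q,1-\beta,\alpha+\eta\}$. After finitely many steps
$\alpha=\min\{q,1-\beta\}$. For both values of $q$ we then have
$\alpha+\frac23>q+\frac12$, and \eqref{eq:boot} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:grad}
Every $u\in\Dom(\A^2)$ satisfies $\nm{\nabla_xu}\le C\mathcal D$, where
$\mathcal D=\nm{\nabla_vu}+\nm{\A u}+\nm{\A^2u}$.
\end{proposition}

\begin{proof}
Take $s=s_0$. We have $\nm{u-u_0}\le\nm{\nabla_vu}$. So equation $n=1$ of
\eqref{eq:level}, with $z=0$, gives
$\nm{\nabla_xu_0}_-=\nm{Bu_0}_-\le C\mathcal D$. Put $\phi=s_0^2Ru_0$ and
$w=u-\phi$. By \eqref{eq:two},
\[
 \nm{u_0-\phi}=\nm{SRu_0}\le C\mathcal D,\qquad
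 \nm{\nabla_x\phi}_+\le C\mathcal D .
\]
Since $\phi$ does not depend on $v$, it belongs to $\Dom(\A)$, with
$\A\phi=-v\cdot\nabla_x\phi$ and $\nm{\Lambda\A\phi}\le C\mathcal D$. In
particular $\nm{(1-\A)w}\le C\mathcal D$. Lemma~\ref{lem:gain} with $q=0$,
applied to $w$ and to $\A u$, now shows that $(1-\A)w=w-\A u+\A\phi$ satisfies
$\nm{\Lambda^{1/2}(1-\A)w}\le C\mathcal D$. The case $q=\frac12$ gives
$\nm{\Lambda w}\le C\mathcal D$, and $\nabla_xu=\nabla_xw+\nabla_x\phi$.
\end{proof}

\subsection{Conclusion of the proof}

If $P_rL^2(\mu)\subset\Dom(\A)$, then $P_{jr}L^2(\mu)\subset\Dom(\A^j)$ and
$\A^jP_{jr}=(\A P_r)^j$ for all $j\ge1$, because $\A$ commutes with the
semigroup. So \eqref{eq:even} follows from Proposition~\ref{prop:const} at the
time $t/m$. With $r=t/(2m+1)$ we have
$\nabla_v\A^mP_t=(\nabla_vP_r)(\A P_{2r})^m$, whence
\[
 \nm{\nabla_v\A^mP_t}^2\le\frac{1+\varepsilon}{2er}
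 \Big(\frac{1+\varepsilon}{2er}\Big)^{2m}.
\]
This is \eqref{eq:odd}, and (i) is proved after doubling $C_\varepsilon$.

If $\delta_L(s)\log s\to0$, then by Corollary~\ref{cor:res} every $\kappa>0$ is
admissible in Lemma~\ref{lem:contour}, with $\omega_1$ determined by $\kappa$
and the majorant. Hence $\A P_t$ is bounded for every $t>0$. So are $\A^mP_t$
and, by \eqref{eq:facts}, $\nabla_v\A^mP_t$. Their norms are nonincreasing in
$t$, and (ii) follows from (i).

Under Assumption~\ref{ass:frac} part (ii) applies. Proposition~\ref{prop:grad}
with $u=\A^mP_th$ then gives (iii). \qed

\section{Sharpness: traps and cliffs}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. By the closed graph theorem, it suffices to
show that $\A P_t$, respectively $\nabla_xP_t$, is not a bounded operator.
Adding a constant to $L$ does not affect operator norms.

Both constructions use that $P_t$ preserves positivity. To see this, let
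$u^-=\max\{-u,0\}$. For real test functions
$\ip{\A u}{u^-}=\nm{\nabla_vu^-}^2\ge0$, and the inequality
$\ip{\A u}{u^-}\ge0$ extends to real $u\in\Dom(\A)$. If $\lambda>0$ and
$(\lambda-\A)u\ge0$, pairing with $u^-$ gives $u^-=0$. So the resolvent is
positive, and hence so is the semigroup.

\subsection{A trap without critical points}

A harmonic oscillator of frequency $\omega$ has an eigenvalue close to
$i\omega-\frac12$. A potential in $\mathcal C_\Psi$ can contain such an
oscillator only where its gradient is large. We supply this gradient in two
other coordinates, by a potential which is steep everywhere but still has
bounded orbits. A \emph{first integral} is a function annihilated by
$v\cdot\nabla_x-\nabla L\cdot\nabla_v$.

\begin{lemma}\label{lem:DV}
Let $g\ne0$ be a real first integral in $C_c^\infty$. Then $\A$ has an
approximate eigenvalue in the interval $[-\nm{\nabla_vg}^2/\nm g^2,\,0]$.
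\end{lemma}

\begin{proof}
Let $\lambda_0\in[-\infty,0]$ be the supremum of the real parts of the spectrum
of $\A$. For a positive semigroup, $(\lambda-\A)^{-1}$ is positive for every
$\lambda>\lambda_0$, and $\lambda_0$ belongs to the spectrum if it is finite
\cite[Lemma~VI.1.9 and Theorem~VI.1.10]{EN}. In that case it is a boundary
point of the spectrum, hence an approximate eigenvalue.

Let $\lambda>\lambda_0$, take a smooth $\phi>0$ in $L^2(\mu)$, and put
$\psi=(\lambda-\A)^{-1}\phi\ge0$. By H\"ormander's theorem \cite{Hor}, $\psi$
is smooth. It has no zero, since at a zero we would have $\A\psi\ge0$ and so
$\phi\le0$. The transport term integrates to zero against $g^2/\psi$, because
$g$ is a first integral. Therefore
\[
 \lambda\nm g^2\ge\int\frac{g^2\,\A\psi}\psi\dd\mu
 =\int\big(g^2|\nabla_v\log\psi|^2-2g\nabla_vg\cdot\nabla_v\log\psi\big)\dd\mu
 \ge-\nm{\nabla_vg}^2 .
\]
Let $\lambda\downarrow\lambda_0$.
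\end{proof}

\begin{lemma}\label{lem:trap}
There is a potential $W\in C^\infty(\R^2)$ without critical points, equal to
$y_2$ outside a compact set, which has a nonzero real first integral
$g_0\in C_c^\infty(\R^4)$.
\end{lemma}

\begin{proof}
Use polar coordinates $(r,\vartheta)$ in the half-plane $y_1>0$, and let
$W_0=r+\vartheta^2/r^2$. With $w$ denoting the velocity, the motion in the
potential $W_0$ conserves
\[
 I=\tfrac12(y_1w_2-y_2w_1)^2+\vartheta^2,\qquad
 E=\tfrac12|w|^2+W_0=\tfrac12\dot r^2+r+I/r^2 .
\]
On the set $\{\frac12\le I\le1,\ E\le3\}$ we have $|\vartheta|\le1$,
$6^{-1/2}\le r\le3$ and $|w|^2\le6$. This set is therefore compact, and it
contains points with $I=\frac34$ and $E=\frac74$. So it supports a nonzero
smooth function $g_0$ of $I$ and $E$.

Let $D$ be a closed disc in the half-plane whose interior contains the
projection of this set. The map $\Theta=(\pm\vartheta/r,\,W_0)$ is a smooth
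embedding, since $r=\Theta_2-\Theta_1^2$. For one choice of the sign it
preserves orientation. By the disc theorem \cite{Palais}, an
orientation-preserving embedding of a closed disc of $\R^2$ into $\R^2$ extends
to a diffeomorphism of $\R^2$ which is the identity outside a compact set. Let
$W$ be the second component of such an extension of $\Theta|_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)} and \textup{(ii)}]
Replacing $\Psi$ by $\min\{\Psi,1+r^2\}$ does not affect the hypotheses. Choose
$r_k\uparrow\infty$ such that $a_k=\Psi(r_k)\,r_k^{-2}\log r_k$ tends to
infinity in case (i), and is bounded below by some $a>0$ in case (ii). With
absolute constants $c_1\le1$ and $C_1\ge2$ fixed in Step~2, put
\[
 \lambda_k=r_k/c_1,\qquad \omega_k^2=\Psi(r_k)/C_1,\qquad
 n_k=\lambda_k^2/\omega_k^2 .
\]
After discarding finitely many $k$, we have $\omega_k\ge r_k^{1/2}\ge1$ and
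$1\le n_k\le C(\log r_k)/a_k$.

\emph{Step 1: model potentials.} Let $V_k(y)=n_kW(\lambda_ky/n_k)$. Then
\[
 |\nabla V_k|\ge c\lambda_k,\qquad \nm{\nabla^2V_k}_{\rm op}\le C\omega_k^2,
\]
and $V_k=\lambda_ky_2$ outside a compact set. The function
\[
 g(y,v)=g_0\big(\lambda_ky/n_k,\ v/\sqrt{n_k}\big)\,e^{V_k(y)/2+|v|^2/4}
\]
is a first integral for $V_k$, and $\nm{\nabla_vg}^2\le Cn_k\nm g^2$. By
Lemma~\ref{lem:DV}, the generator for $V_k$ has an approximate eigenvalue in
$[-Cn_k,0]$.

Now let $L_k(x)=\frac12\omega_k^2x_1^2+V_k(x_2,x_3)$. Its generator $\A_k$ is a
sum of generators acting on separate variables, so approximate eigenvalues add
under tensor products. The oscillator has the eigenvalue
$-\frac12+i(\omega_k^2-\frac14)^{1/2}$ (Remark~\ref{rem:wait}). Each free
coordinate has the approximate eigenvalue $0$, as slowly varying functions of
the position show. Since test functions form a core, there are
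$z_k\in\mathbb C$ and $u_k\in C_c^\infty(\R^{2d})$ with
\begin{equation}\label{eq:quasi}
 -Cn_k\le\Ree z_k\le0,\qquad |z_k|\ge\omega_k/2,\qquad
 \nm{(z_k-\A_k)u_k}\le|z_k|^{-1}\nm{u_k},\qquad u_k\ne0 .
\end{equation}

\emph{Step 2: gluing.} Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on
$[-1,1]$. Choose $\varrho_k$ so that the $x$-support of $u_k$ and the support
of $V_k(y)-\lambda_ky_2$ lie in the balls of radius $\varrho_k$ about the
origin. Put
\[
 b_k(x)=V_k(x_2,x_3)-\lambda_kx_3
 +\tfrac12\omega_k^2x_1^2\,\chi(x_1/\varrho_k)\,\chi(x_3/\varrho_k'),
\]
where $\varrho_k'\ge\varrho_k$ is so large that the $x_3$-derivative of the
last term is at most $\lambda_k/2$ in modulus. Choose $p_k\to\infty$ so rapidly
that the intervals $J_k=[p_k-2\varrho_k',p_k+2\varrho_k']$ are disjoint, and
that there is $\ell\in C^\infty(\R)$ with $\ell'=\lambda_k$ on $J_k$ and
$|\ell''|\le\Psi(0)$ everywhere. Define
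\[
 L(x)=\ell(x_3)+\sum_kb_k(x-p_ke_3).
\]
Where $|x_3-p_k|\le\varrho_k'$, the gradient of $L$ in $(x_2,x_3)$ is a
translate of $\nabla V_k$. For the other $x_3\in J_k$ we have
$\partial_3L\ge\lambda_k/2$. So, for suitable absolute $c_1$ and $C_1$,
\[
 |\nabla L|\ge c_1\lambda_k=r_k,\qquad
 \nm{\nabla^2L}_{\rm op}\le C_1\omega_k^2=\Psi(r_k)\qquad(x_3\in J_k).
\]
Outside these slabs the Hessian is bounded by $\Psi(0)$. Thus
$L\in\mathcal C_\Psi$.

\emph{Step 3: the lower bound.} On the support of $u_k(\cdot-p_ke_3,\cdot)$,
the potential $L$ differs from the translate of $L_k$ by a constant. So this
function, normalized in $L^2(\mu)$ and still denoted by $u_k$, satisfies
\eqref{eq:quasi} with $\A$ in place of $\A_k$. Duhamel's formula gives
$\nm{P_tu_k-e^{tz_k}u_k}\le t/|z_k|$. Hence
\[
 \nm{\A P_tu_k}=\nm{P_t\A u_k}\ge|z_k|e^{t\Ree z_k}-t-2
 \ge\tfrac12r_k^{1/2-Ct/a_k}-t-2 .
\]
This tends to infinity for every $t$ in case (i), and for $t<a/(2C)$ in case
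(ii).
\end{proof}

\subsection{A sequence of cliffs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
It suffices to treat $d=1$, since free coordinates can be added by tensor
products. With $\chi$ as above and $\alpha=1/40$, let
\[
 L'(x)=-\alpha^2\sum_{k\ge2}
 \frac{\chi(2(x-k^2))}{\big((x-k^2)^2+k^{-2}\big)^{3/2}} .
\]
Then $|L''|\le3\alpha^{-2/3}|L'|^{4/3}$ where $|x-k^2|\le\frac12$ for some $k$,
and $L''$ is bounded elsewhere. So $L$ satisfies the required bound.

Fix $t>0$ and let $k\ge t+5$. Move the origin to $k^2$, and add a constant to
$L$ so that $L=0$ on $[-2-2t,-1]$. Then $0\le-L(x)\le\alpha^2/(2x^2)$ on
$[-2-2t,0)$. Let $E=\frac12v^2+L(x)$, and put $\varphi(E)=\sin^4(\pi E)$ for
$1\le E\le2$ and $\varphi=0$ otherwise. This function is $C^3$, and
$\varphi''-|\varphi'|\ge-40\varphi$. For $x\in[-2-2t,0)$, $v>0$ and
$1\le E\le2$, we have $\sqrt2\le v\le2+\alpha/|x|$. Therefore
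\[
 \A[\varphi(E)]=v^2\varphi''+(1-v^2)\varphi'\ge-40v^2\varphi,
\]
while the function $\Phi(x)=|x|e^{-80x}$ satisfies
\[
 -v\Phi'=40v\,(2+\alpha/|x|)\,\Phi\ge40v^2\Phi .
\]
Thus $\A[\varphi(E)\Phi]\ge0$ in this region.

Take a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,-1]$
and to $0$ on $[0,\infty)$. For $0\le r\le t$ define
\[
 \psi_r(x,v)=\mathbf 1_{v>0}\,\varphi(E)\,\Phi(x)\,\zeta(kx+1)\,
 \big[1-\zeta\big(x+1+2(t-r)\big)\big].
\]
This is a nonnegative $C^2$ function, with compact support contained in
$\{-2-2t\le x\le-1/k,\ v\ge\sqrt2\}$. So it belongs to $\Dom(\A)$. Both cutoff
factors are nonincreasing along $\partial_r+v\partial_x$ on the support. For
the first this holds because $v>0$. The second varies only where $x\le-1$, and
there $v\le2$. Hence $\partial_r\psi_r\le\A\psi_r$. By positivity,
$r\mapsto P_{t-r}\psi_r$ is nonincreasing, so that $P_t\psi_0\ge\psi_t\ge0$.

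For $v>0$ we have $\dd\mu=v^{-1}e^{-E}\dd E\dd x$. It follows that $\nm{\psi_0}$
is bounded uniformly in $k$, whereas
\[
 \nm{L'P_t\psi_0}^2\ge\nm{L'\psi_t}^2
 \ge c\int_{2/k}^{1/2}x^{-6}\cdot x^2\cdot x\dd x\longrightarrow\infty
 \qquad(k\to\infty).
\]
By \eqref{eq:mult} below, $\nabla_xP_t$ cannot be bounded.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:classes}}\label{apx}

We use the L\"owner--Heinz inequality: if $0\le T_1\le T_2$ are selfadjoint
operators, ordered in the sense of forms, then $T_1^\beta\le T_2^\beta$ for
$0\le\beta\le1$.

(i) Applied to products $g_1(x)g_2(v)$, condition \eqref{eq:WH} says that
$\nm{\nabla^2L}_{\rm op}^2\le C_L\Lambda^2$ as forms. Hence
$\nm{\nabla^2L}_{\rm op}\le\sqrt{C_L}\,\Lambda$, which is the first claim. The
second follows from $\Lambda^{2\beta}\le s^{2\beta-2}(S+s^2)$ for $s\ge1$.

(ii) Let $|\nabla L|\le M$. It suffices to consider real $F$. Integration by
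parts gives
\[
 \hs(F,F)=\int\big((\nabla L\cdot F)\,\nabla^*F
 -\nabla L\cdot(F\cdot\nabla)F\big)\dd\nu .
\]
By \eqref{eq:boch},
$|\hs(F,F)|\le M\nm F\big(2\nm{\nabla F}+|\hs(F,F)|^{1/2}\big)$. So
$|\hs(F,F)|\le4M\nm F\,\nm{\nabla F}+M^2\nm F^2$, and
$\delta_L(s)\le2M/s+M^2/s^2$.

(iii) For a test function $g$, integration by parts gives
\[
 \int|\nabla L|^2|g|^2\dd\nu
 =\int\Delta L\,|g|^2\dd\nu+2\Ree\int\overline g\,\nabla L\cdot\nabla g\dd\nu .
\]
If $\Psi(r)=o(r^2)$, then $\Delta L\le\frac14|\nabla L|^2+C$ with
$C=C(d,\Psi)$. Young's inequality yields
\begin{equation}\label{eq:mult}
 \nm{\,|\nabla L|\,g}^2\le8\nm{\nabla_xg}^2+4C\nm g^2,
\end{equation}
and this extends by density to all $g$ for which the right-hand side is
finite. Put $\epsilon(s)=\sup_{r\ge s}\Psi(r)/r^2$. Then
$\Psi(r)\le\epsilon(s)(r^2+s^2)$ for all $r\ge0$, so \eqref{eq:mult} gives
$\delta_L(s)\le8\epsilon(s)$ for large $s$. This proves the first two claims.
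For the third, \eqref{eq:mult} and the L\"owner--Heinz inequality give
$(1+|\nabla L|^2)^\beta\le C'\Lambda^{2\beta}$, and we take
$\beta=\max\{\theta/2,1/2\}$. \qed

\end{document}
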